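\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Schur's exponent conjecture --- nearly quadratic bounds for linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The conjecture attributed to Schur asserts that the exponent of the multiplier
$M(G)$ of a finite group $G$ divides the exponent of $G$. It is false. Bayes,
Kautsky and Wamsley \cite{bkw} found a counterexample of exponent 4, and
Vaughan-Lee \cite{vl1} found counterexamples of exponents 5 and 9. This leaves
the question of how large $\exp M(G)$ can be in terms of $\exp G$, and by passing
to Sylow subgroups we may suppose that $G$ is a $p$-group of exponent $q=p^k>1$.

Moravec \cite{mor} proved that $\exp M(G)$ is bounded in terms of $q$. His proof
uses the solution of the restricted Burnside problem, and the resulting bound is
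enormous. The known bounds of moderate size involve a second invariant, such as
the rank, the derived length or the class of $G$. (See Thomas \cite{tho} for a
survey.) For instance, Xing and Zheng \cite{xz}, improving on Sambonet
\cite{sam}, show that if $p$ is odd and $G$ has class $c$ then $\exp M(G)$
divides $q^m$, where $m=1+\lceil\log_p\frac{c+1}{2p-1}\rceil$.

One would like to know whether $\exp M(G)$ is bounded by a polynomial in $q$.
We have not been able to settle this for all finite groups. In this note we
obtain such a bound for linear groups over arbitrary commutative rings.

\begin{theorem}\label{linear}
Let $R$ be a commutative ring, and let $G\leq GL_n(R)$ be a finite $p$-group of
exponent $q=p^k$. Then
\[
\exp M(G)<32\,p\,(k+2)\,n^7q^2 .
\]
The same bound holds for every finite group in the variety generated by $G$.
\end{theorem}

So for fixed $p$ and $n$ we have $\exp M(G)=O(q^2\log q)$. There is no
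restriction on $R$, and the power of $q$ does not grow with $n$. The class and
rank of $G$ are not bounded in terms of $n$ and $q$. For example, let
$\mathfrak m$ be the maximal ideal of
$\mathbb F_p[t_1,\ldots,t_m]/(t_1^p,\ldots,t_m^p)$. For $n\geq2$ the group
$1+M_n(\mathfrak m)$ has exponent less than $p^2n$, while its class and rank
tend to infinity with $m$.

The same method deals with another family of unbounded class.

\begin{theorem}\label{normal}
Let $G$ be a finite $p$-group of exponent $q=p^k$ which is generated by normal
subgroups of class at most $c$. Then $\exp M(G)\leq 3ckq^2$.
\end{theorem}

Our last result concerns arbitrary finite groups of prime exponent, but it is
conditional. Let $F$ be the free group on $x_1,\ldots,x_p$, and let
$L=\bigoplus L_i$ be the Lie ring associated with the lower central series of
$F/[F^p,F]$. For $i\geq2$ the group $L_i$ is a vector space over $\mathbb F_p$.
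It is the sum of the subspaces spanned by the commutators of each multiweight
$(d_1,\ldots,d_p)$ in the generators, where $d_1+\cdots+d_p=i$. We say that $L_i$
is \emph{multigraded} if this sum is direct.

\begin{theorem}\label{prime}
Suppose that $L_i$ is multigraded for $2\leq i\leq c+1$. If $G$ is a finite group
of exponent $p$ whose two generator subgroups have class at most $c$, then
$\exp M(G)$ divides $p^2$. In particular, if every $L_i$ with $i\geq 2$ is
multigraded, then $\exp M(G)$ divides $p^2$ for all finite groups $G$ of exponent
$p$.
\end{theorem}

The bound $p^2$ is attained by the group of exponent 5 in \cite{vl1}. Vaughan-Lee
\cite{vl2} obtained it for all finite groups of exponents 5 and 7 by computer.
None of our proofs uses a computer or the restricted Burnside problem.

In Section 2 we study the $q$th power map on a central extension, and prove
Theorem \ref{normal}. Section 3 contains the proof of Theorem \ref{linear}, and
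Section 4 the proof of Theorem \ref{prime}. In Section 5 we say what remains to be
done.

\section{Power maps on central extensions}

In this section $q$ is any power of $p$, and $G$ is a finite group of exponent
dividing $q$. Let $E$ be a central extension of $G$, so that $G=E/Z$ with $Z$
central. All $q$th powers in $E$ lie in $Z$. We let $e_q(G)$ be the least power
$e$ of $p$ such that, for every such $E$, the map $x\mapsto x^{qe}$ is a
homomorphism from $E$ to $Z$. (Lemma \ref{class} shows that $e_q(G)$ exists.) A
homomorphism to $Z$ kills $E'$. Taking $E$ to be a Schur cover, we see that
\begin{equation}\label{reduce}
\exp M(G)\ \text{ divides }\ q\,e_q(G).
\end{equation}
This reduction is Moravec's \cite{mor}, in the form given in \cite{vl2}.

We use the Hall--Petrescu formula \cite[III.9.4]{hup}: for elements $u,v$ of any
group and any $m\geq1$,
\begin{equation}\label{hp}
u^mv^m=(uv)^m\,c_2^{\binom m2}c_3^{\binom m3}\cdots c_m ,
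\qquad c_j\in\gamma_j(\langle u,v\rangle).
\end{equation}
Recall that if $m=p^s$, and $p^i$ is the highest power of $p$ dividing $j$, then
$p^{s-i}$ divides $\binom mj$. The next two lemmas follow a familiar pattern;
compare \cite[Section 4]{vl2} and \cite[Section 5]{xz}.

\begin{lemma}\label{lcs}
Let $S$ be a nilpotent group of class at most $c$ in which all $q$th powers are
central. If $r\geq1$, $t\geq0$ and $p^{t+1}r\geq c$, then $\gamma_{r+1}(S)$ has
exponent dividing $qp^t$.
\end{lemma}

\begin{proof}
We use downward induction on $r$, the case $r\geq c$ being trivial. Put
$m=qp^t$, and let $u\in\gamma_r(S)$ and $v\in\gamma_{r+1}(S)$. In (\ref{hp}) we
then have $c_j\in\gamma_{jr+1}(S)$. Let $p^i$ be the highest power of $p$
dividing $j$. If $i>t$ then $jr\geq c$, so $c_j=1$. If $i\leq t$ then
$p^{t-i+1}jr\geq c$, so by induction the order of $c_j$ divides $qp^{t-i}$, which
divides $\binom mj$. Hence $(uv)^m=u^mv^m$.

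Take $v=[u,y]$ with $y\in S$. Then $(uv)^m=(u^y)^m=u^m$, and so $[u,y]^m=1$.
These commutators generate $\gamma_{r+1}(S)$, and we have just shown that the
$m$th power map is a homomorphism on $\gamma_{r+1}(S)$.
\end{proof}

\begin{lemma}\label{class}
Let $e$ be the largest power of $p$ less than $2(c+1)$. Let $E$ be a central
extension of $G$, and let $a,b\in E$. If the images of $a,b$ in $G$ generate a
subgroup of class at most $c$, then $(ab)^{qe}=a^{qe}b^{qe}$. In particular, if
all two generator subgroups of $G$ have class at most $c$, then
$e_q(G)<2(c+1)$.
\end{lemma}

\begin{proof}
The group $S=\langle a,b\rangle$ has class at most $c+1$. Write $e=p^s$, so that
$p^{s+1}\geq2(c+1)$, and apply (\ref{hp}) to $a,b$ with $m=qe$. Let $p^i$ be the
highest power of $p$ dividing $j$, where $j\geq2$. If $i>s$ then $j>c+1$, so
$c_j=1$. If $i\leq s$ then
\[
p^{s-i+1}(j-1)\geq p^{s-i+1}j/2\geq p^{s+1}/2\geq c+1 .
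\]
By Lemma \ref{lcs} the order of $c_j$ divides $qp^{s-i}$, which divides
$\binom mj$.
\end{proof}

The following lemma is what keeps the power of $q$ in Theorem \ref{linear} down
to 2. The only extra factor it introduces is the exponent of the quotient.

\begin{lemma}\label{ext}
Let $K$ be a normal subgroup of $G$, and let $G/K$ have exponent dividing $r$,
where $r$ is a power of $p$. Then $e_q(G)$ divides $r\,e_r(G/K)\,e_q(K)$.
\end{lemma}

\begin{proof}
Put $f=e_q(K)$ and $h=e_r(G/K)$. Let $G=E/Z$ with $Z$ central, and let $N$ be the
preimage of $K$ in $E$. The map $\chi:x\mapsto x^{qf}$ is a homomorphism from $N$
to $Z$. Its values are central, so $\chi(x^g)=\chi(x)$ for all $g\in E$, and
$\chi$ is trivial on $[N,E]$.

Now $E/[N,E]$ is a central extension of $G/K$. Hence $x\mapsto x^{rh}[N,E]$ is a
homomorphism from $E$ to $N/[N,E]$. Composing it with $\chi$, we see that
$x\mapsto x^{rhqf}$ is a homomorphism from $E$ to $Z$.
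\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Let $N$ be a normal subgroup of $G$ of class at most $c$, and let $a\in G$ and
$b\in N$. Put $H=\langle a,b\rangle$ and $B=H\cap N$, so that
$H=B\langle a\rangle$. Each factor $\gamma_i(B)/\gamma_{i+1}(B)$ is centralized
by $B$ and has exponent dividing $q$. Since
$(a-1)^q\in p\,\mathbb Z[\langle a\rangle]$, each factor is killed by
$(a-1)^{kq}$. So the commutator of $B$ with $ckq$ copies of $H$ is trivial. As
$H/B$ is cyclic we have $H'=[B,H]$, and hence $H$ has class at most $ckq$.

Let $E$ be a central extension of $G$, and let $e$ be the largest power of $p$
less than $2(ckq+1)$. By Lemma \ref{class}, $(ab)^{qe}=a^{qe}b^{qe}$ whenever
$a\in E$ and $b$ lies in the preimage of one of the given normal subgroups. Every
element of $E$ is a product of such elements $b$, so $x\mapsto x^{qe}$ is a
homomorphism. Thus $e_q(G)\leq2ckq+1\leq3ckq$, and the theorem follows from
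(\ref{reduce}).
\end{proof}

\section{Linear groups}

We need two known results. The first is Amitsur's formula \cite{ami,rs}. If
$u_1,\ldots,u_m$ are $n\times n$ matrices over a commutative ring, and
$t_1,\ldots,t_m$ are commuting indeterminates, then as formal power series
\begin{equation}\label{amitsur}
\det\Bigl(1-\sum_j t_ju_j\Bigr)=\prod_w\det(1-t_wu_w).
\end{equation}
Here $w$ runs over the Lyndon words in the letters $1,\ldots,m$, and $t_w$ and
$u_w$ are the corresponding products. The second is a theorem of Domokos
\cite{dom}, which rests on degree bounds of Derksen and Makam. It states that if
$J$ is an associative algebra (without 1) over an infinite field, generated by
$m$ elements, and if $x^n=0$ for all $x\in J$, then $J^{(m+2)n^4}=0$.

Fix $n$ and $q=p^k$, and let $r$ be the least power of $p$ with $r\geq n$. So
$r<pn$. Let $\mathcal C$ be the class of finite groups $G$ of exponent dividing
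$q$ which have a normal subgroup $K$ such that
\begin{enumerate}
\item[(i)] $G/K$ has exponent dividing $r$;
\item[(ii)] two generator subgroups of $G/K$ have class less than $4n^4$;
\item[(iii)] two generator subgroups of $K$ have class less than $2(k+2)n^2q$.
\end{enumerate}
If $G\in\mathcal C$ then (\ref{reduce}) and Lemmas \ref{class} and \ref{ext} give
\[
\exp M(G)\leq q\cdot r\cdot e_r(G/K)\cdot e_q(K)
<q\cdot pn\cdot8n^4\cdot4(k+2)n^2q,
\]
which is the bound in Theorem \ref{linear}. The class $\mathcal C$ is closed
under subgroups, quotients and finite direct products. A finite group in the
variety generated by a finite group $G$ is a section of a finite direct power of
$G$. So it is enough to show that a finite subgroup $G$ of $GL_n(R)$ of exponent
dividing $q$ lies in $\mathcal C$.

We may replace $R$ by the subring generated by the entries of the elements of
$G$. Finitely generated commutative rings are residually finite, so we may assume
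that $R$ is finite. Then $R$ is a direct product of local rings, and by the
closure properties of $\mathcal C$ we may assume that $R$ is local.

Suppose first that the residue field has characteristic $\ell\neq p$. The kernel
of reduction to the residue field is an $\ell$-group, so $G$ embeds in
$GL_n(\overline{\mathbb F}_\ell)$. There it is conjugate to a group of monomial
matrices. Let $K$ be the subgroup of diagonal matrices. Then $K$ is abelian, and
$G/K$ is a $p$-subgroup of $S_n$. So $G/K$ embeds in the group of $n\times n$
unitriangular matrices over $\mathbb F_p$, and (i), (ii) and (iii) hold.

From now on the residue field has characteristic $p$, so that $p$ is nilpotent in
$R$. We put
\[
\mathfrak a=\{t\in R\mid t^q\in pR\},\qquad
K=\{g\in G\mid g\equiv1\bmod\mathfrak a\}.
\]
Note that $\mathfrak a$ is an ideal containing $p$, because the $q$th power map
is a ring endomorphism of $R/pR$. The group $G/K$ embeds in $GL_n(\overline R)$,
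where $\overline R=R/\mathfrak a$.

We first check (i) and (ii). Let $g\in G$ and put $u=g-1$. Over $R/pR$ we have
$u^q=0$, and so
\[
\det(X-u)^q=\det(X^q-u^q)=X^{nq}.
\]
Hence all the coefficients of $\det(X-u)$ other than the leading one lie in
$\mathfrak a$. So over $\overline R$ every element of $G/K$ has characteristic
polynomial $(X-1)^n$. By the Cayley--Hamilton theorem $(g-1)^n=0$ for
$g\in G/K$, and so $g^r=1$. This proves (i).

Now let $g_1,\ldots,g_m\in G/K$. Every product $g_w$ lies in $G/K$, and so
$\det(1-t_wg_w)=(1-t_w)^n$. The case $n=1$ of (\ref{amitsur}) gives
$\prod_w(1-t_w)=1-\sum t_j$. So (\ref{amitsur}) yields the polynomial identity
\[
\det\Bigl(1-\sum_jt_jg_j\Bigr)=\Bigl(1-\sum_jt_j\Bigr)^n .
\]
Extend scalars to $\overline R\otimes_{\mathbb F_p}\overline{\mathbb F}_p$, and
put $t_j=Ts_j$, where $T$ is an indeterminate, $s_j\in\overline{\mathbb F}_p$ and
$\sum s_j=0$. We see that $\sum s_jg_j$ has characteristic polynomial $X^n$, so
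that its $n$th power is zero.

Let $H=\langle a,b\rangle\leq G/K$. The sums $\sum s_jg_j$ with $g_j\in H$ and
$\sum s_j=0$ form an $\overline{\mathbb F}_p$-algebra $J$, which is generated by
$a-1$ and $b-1$. We have shown that $x^n=0$ for all $x\in J$, so $J^{4n^4}=0$ by
Domokos's theorem. Since $\gamma_i(H)\leq1+J^i$, this proves (ii).

To check (iii), let $H=\langle a,b\rangle\leq K$, and let $\mathfrak b$ be the
ideal generated by the $2n^2$ entries of $a-1$ and $b-1$. Each of these entries
has its $q$th power in $pR$. So
\[
\mathfrak b^m\subseteq pR,\qquad\text{where }m=2n^2q .
\]
All elements of $H$ are congruent to 1 modulo $\mathfrak b$. If
$g\equiv1\bmod\mathfrak c$ for some ideal $\mathfrak c$, and $h\in H$, then the
identity $[g,h]=1+g^{-1}h^{-1}(gh-hg)$ shows that
\begin{equation}\label{comm}
[g,h]\equiv1\bmod\mathfrak{cb}.
\end{equation}
It follows that every $g\in\gamma_{2m}(H)$ has the form $1+p^2Y$ with
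$Y\in M_n(R)$. For $2\leq j\leq q$ the integer $\binom qjp^{2(j-1)}$ is divisible
by $pq$. Expanding $g^q=1$ therefore gives
\[
q(g-1)(1+pW)=0
\]
for some matrix $W$. As $p$ is nilpotent, $1+pW$ is invertible, and so
$q(g-1)=0$.

Thus the elements of $\gamma_{2m}(H)$ are congruent to 1 modulo the ideal
$\mathfrak c=\{t\in R\mid qt=0\}$. Applying (\ref{comm}) a further $km$ times, we
find that the elements of $\gamma_{(k+2)m}(H)$ are congruent to 1 modulo
$\mathfrak{cb}^{km}$. But $\mathfrak{cb}^{km}\subseteq q\,\mathfrak c=0$. So $H$
has class less than $(k+2)m$. This proves (iii), and completes the proof of
Theorem \ref{linear}.

\section{Prime exponent}

We now prove Theorem \ref{prime}. Let $E=F/[F^p,F]\gamma_{c+2}(F)$, and write
$x_1,\ldots,x_p$ for its generators. Any map from these generators to $E$ extends
to an endomorphism. If $G$ is as in the theorem, then every two generator
subgroup of a central extension of $G$ is a homomorphic image of $E$. So by
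(\ref{reduce}) it is enough to show that the word
\[
d(g,h)=h^{-p^2}g^{-p^2}(gh)^{p^2}
\]
is trivial in $E$. Suppose that it is not, and let $w\leq c+1$ be the integer with
$d(x_1,x_2)\in\gamma_w(E)\setminus\gamma_{w+1}(E)$. Since $p$th powers are
central, $d(x_1,x_2)$ is the $p$th power of
$x_2^{-p}x_1^{-p}(x_1x_2)^p\in E'$. By Lemma \ref{lcs} the derived group of
$E/\gamma_{p+1}(E)$ has exponent dividing $p$. Hence $w>p$.

Setting the other generators equal to 1 shows that
$d(x_1,x_2)\in\gamma_w(\langle x_1,x_2\rangle)$. So its image in $L_w$ is
$D(x_1,x_2)$, where $D(x,y)$ is a Lie polynomial of degree $w$. We claim that we
can choose $D$ so that
\begin{equation}\label{slope}
\text{every term of $D(x,y)$ has degree greater than $w/p$ in $y$.}
\end{equation}
Let $y_i=[x_2,x_1,\ldots,x_1]\in L$, with $i$ entries $x_1$. The
$(p-1)$-Engel congruence for groups of exponent $p$ (see \cite{vlb}) says that
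the corresponding group commutator with $i=p-1$ lies in $F^p\gamma_{p+1}(F)$. So
$y_{p-1}$ is central in $L$, and $y_i=0$ for $i\geq p$. A Lie product of degree
$w$ in $x_1,x_2$ which has degree $j$ in $x_2$ is a linear combination of Lie
products of $j$ of the elements $y_i$. If $j\leq1$ it vanishes, because $w>p$. If
$j\geq2$ then only $y_0,\ldots,y_{p-2}$ can contribute, and so it vanishes unless
$w\leq(p-1)j$. Discarding the terms which vanish gives (\ref{slope}).

Let $V=E/E'E^p$, and write $\bar g$ for the image of $g$ in $V$. For all
$g,h\in E$ the element $d(g,h)$ lies in $\gamma_w(E)$, and its image in $L_w$ is
$D(\bar g,\bar h)$. As $E/E'$ is free abelian on the generators, there is a
homomorphism $\theta$ from $E$ to the central subgroup $E^p$ with
$\theta(x_i)=x_i^{p^2}$. The map $g\mapsto g^{p^2}\theta(g)^{-1}$ is trivial on
the generators and their inverses, and it is multiplicative up to values of $d$.
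So it takes its values in $\gamma_w(E)$. Let $f:E\rightarrow L_w$ be the induced
map. It is constant on conjugacy classes, and it satisfies
\[
f(gh)=f(g)+f(h)+D(\bar g,\bar h),\qquad f(g^s)=sf(g)\quad(s\in\mathbb Z).
\]
In particular $f(gh)=f(g)+f(h)$ when $\bar h=0$. Also $f(g^p)=0$, and
\[
f([g,h])=f(g^{-1})+f(g^h)+D(-\bar g,\bar g)=f(g^{-1}g)=0 .
\]
So we can regard $f$ as a function on $V$.

Write $f(s\bar x_1+t\bar x_2)$ as a polynomial of degree less than $p$ in each of
$s,t\in\mathbb F_p$. Since $f(\lambda v)=\lambda f(v)$ for
$\lambda\in\mathbb F_p$, its terms have total degree 1 or $p$. It is not linear,
because $D(x_1,x_2)\neq0$. So it has a non-zero term in $s^it^{p-i}$ for some $i$
with $0<i<p$.

For $v_1,\ldots,v_p\in V$ and $S\subseteq\{1,\ldots,p\}$ put
$v_S=\sum_{j\in S}v_j$, and consider the $p$-fold difference
\[
Q(v_1,\ldots,v_p)=\sum_S(-1)^{p-|S|}f(v_S).
\]
If $i$ of the $v_j$ equal $\bar x_1$ and the rest equal $\bar x_2$, then $Q$ is
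$i!\,(p-i)!$ times the coefficient of $s^it^{p-i}$, and so is not zero. For each
$j$, pairing $S$ with $S\cup\{j\}$ gives
\begin{equation}\label{diff}
Q(v_1,\ldots,v_p)=\sum_{S\not\ni j}(-1)^{p-1-|S|}D(v_S,v_j).
\end{equation}
So $Q$ is given by a Lie polynomial, and every value of $Q$ is an endomorphic
image of $Q_0=Q(\bar x_1,\ldots,\bar x_p)$. Hence $Q_0\neq0$.

On the other hand, (\ref{slope}) and (\ref{diff}) show that for each $j$ the
element $Q_0$ is a linear combination of commutators whose multiweights satisfy
$d_j>w/p$. Since $L_w$ is multigraded, any non-zero component of $Q_0$ has
$d_j>w/p$ for all $j$ at once. This is impossible, since $d_1+\cdots+d_p=w$. The
contradiction proves Theorem \ref{prime}.

\section{Other groups?}

Theorems \ref{linear} and \ref{normal} restrict what a counterexample to a
polynomial bound could look like. Suppose that $G_1,G_2,\ldots$ are finite groups
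of prime power exponents $q_1,q_2,\ldots$, and that $\exp M(G_i)>q_i^{\,i}$. Then
the least degree of a faithful representation of $G_i$, over any commutative
ring, eventually exceeds every fixed power of $q_i$. So does the least $c$ for
which $G_i$ is generated by normal subgroups of class at most $c$. We do not know
whether such a sequence exists.

Nor do we know whether the hypothesis of Theorem \ref{prime} holds in all
degrees. It would hold if all the relations of $L$ were consequences of
multilinear identities. However O'Brien and Vaughan-Lee \cite{ovl} found
relations in the Lie ring of the restricted Burnside group $R(2,7)$ which do not
follow from the multilinear identities, so some other reason would be needed.
Theorem \ref{prime} does show that a finite group of exponent $p$ whose
multiplier has exponent greater than $p^2$ would force a relation in $L$ whose
multihomogeneous components are not all relations.

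\end{document}
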